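\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{question}{Question}
\renewcommand{\thesubsection}{\arabic{subsection}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\BP}{\mathbb P}
\newcommand{\BF}{\mathbb F}
\newcommand{\BB}{\mathbb B}
\newcommand{\CR}{\mathcal R}
\newcommand{\CP}{\mathcal P}
\newcommand{\CS}{\mathcal S}
\newcommand{\CD}{\mathcal D}
\newcommand{\CL}{\mathcal L}
\newcommand{\CO}{\mathcal O}
\newcommand{\CX}{\mathcal X}
\newcommand{\bc}{\mathbf c}
\newcommand{\pH}{{}^p\!H}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\iso}{\xrightarrow{\sim}}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\lct}{lct}

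\title{Primitive cycles and Radon transforms of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Beilinson \cite{Be} showed that Brylinski's Radon transform \cite{B} between dual
projective spaces preserves the primitive cohomology of irreducible perverse sheaves.
In this note we prove the same for \emph{every flag variety of every semisimple
group} and all irreducible perverse sheaves on it. Primitivity has to be taken with
respect to the whole cohomology ring of the flag variety. For $SL_n$ more is true:
two irreducible sheaves, on any two flag varieties, have the same primitive
cohomology as soon as each occurs in a Radon transform of the other. This stronger
assertion fails for $Sp_4$. These results are in~4.

The case of Grassmannians describes the whole niveau filtration, see~5. In~6 we turn
to the question of \cite{Be} about the simplest singularities of a hypersurface that
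detects a class of coniveau $r$ on a $d$-fold. We give a sharp answer for
$d\le 3r+3$, and a partial one for larger $d$.

Our tool is Lusztig's truncated convolution \cite{Lu3}, which replaces the Fourier
transform. For sheaves constructible along Schubert cells, the main theorem follows
from \cite{S} and \cite{BFO}~4.1. See \cite{Lo} for the action of intertwining
functors on cells, and \cite{MMMTZ} for truncated convolution on abstract module
categories. The new point is to apply it to the cohomology modules of arbitrary
sheaves, which have many more morphisms than the sheaves themselves.

\subsection{The niveau filtration}
Varieties are complex, sheaves have coefficients in $\Q$, and Tate twists are
omitted. Let $F$ be a constructible complex on an irreducible projective variety $X$.
Denote by $N_rH^\cdot(X,F)$ the space of classes that vanish on every closed
subvariety of codimension $\ge r$. If $X$ is smooth of dimension $d$, then
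$N_rH^d(X,\Q)$ is the orthogonal complement of the space $N^rH^d(X,\Q)$ of classes
supported in codimension $r$. So the generalized Hodge conjecture predicts it for
every $r$.

The approach to the Hodge conjecture in \cite{GG}, \cite{BFNP} rests on a description
of $N_1$ by local invariants on the dual projective space. Beilinson deduced this
description from the next result. Let $\BP$ be a projective space of dimension $n-1$
with hyperplane class $\ell$. For a semisimple perverse sheaf $M$ and $k\ge0$, let
$H^{-k}(\BP,M)^{\prim}$ be the kernel of $\ell^{k+1}$ on $H^{-k}(\BP,M)$.

\begin{theorem}[\cite{Be} \S4]
Let $M$ be a non-constant irreducible perverse sheaf on $\BP$, and $M^\vee$ the
non-constant constituent of its Radon transform. For $0\le k\le n-2$,
\begin{equation}\label{bei}
H^{-k}(\BP,M)^{\prim}\iso H^{k+2-n}(\BP^\vee,M^\vee)^{\prim}.
\end{equation}
\end{theorem}

In \cite{Be} the left side is replaced by its isomorphic image under $\ell^k$. We do
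not use this theorem; it will come out as a special case.

\subsection{Radon transforms}
A complex is \emph{semisimple} if it is a finite sum of shifts of irreducible
perverse sheaves; these are said to \emph{occur} in it. We use the decomposition
theorem and the relative hard Lefschetz theorem for projective morphisms, which hold
for all semisimple perverse sheaves \cite{M}.

Let $G$ be a connected semisimple group and $\BF=G/P$, $\BF'=G/P'$ two flag
varieties. For a $G$-orbit $Z\subset\BF'\times\BF$ set
$$K_Z:=\IC(\bar Z)[-\dim\BF],\qquad \CR_Z(M):=p_{1*}(K_Z\otimes p_2^*M).$$
Since $\bar Z\to\BF$ is a locally trivial fibration, $K_Z\otimes p_2^*M$ is an
irreducible perverse sheaf if $M$ is. So $\CR_ZM$ is semisimple, and
$\pH^{-i}\CR_ZM\simeq\pH^i\CR_ZM$. Call irreducible perverse sheaves $M$ on $\BF$ and
$M'$ on $\BF'$ \emph{linked} if each occurs in some such transform of the other.

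Let $\BF^\vee$ be the variety of parabolic subgroups opposite to those of $\BF$.
Opposite pairs form an open orbit in $\BF^\vee\times\BF$. Put
$\CR(M):=p_{1!}p_2^*M$, where $p_i$ are the projections of this orbit. For $\BF=\BP$
this is Brylinski's transform, up to a shift and constant complexes.

Consider $H(M):=H^\cdot(\BF,M)$ as a graded module over $H(\BF):=H^\cdot(\BF,\Q)$.
Define the space of \emph{primitive cycles of $M$ of type $N$} as
$$\Prim(N,M):=\{\text{$H(\BF)$-linear maps $H(N)\to H(M)$ of degree $0$}\}.$$
For a linear subspace $\BP^k\subset\BP$, evaluation at $1$ gives
\begin{equation}\label{lin}
\Prim(\Q_{\BP^k}[k],M)=H^{-k}(\BP,M)^{\prim}.
\end{equation}
On a general $\BF$, the role of the Lefschetz decomposition is played by the
decomposition of $H(M)$ into indecomposable modules (cf.\ \cite{S}, \cite{AHL}).

Let $\BB$ be the full flag variety and $W$ the Weyl group, with longest element
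$w_0$. Orbits in $\BB\times\BB$ are indexed by $W$, and we write $K_w$, $\CR_w$. Sums
of shifts of the $K_w$ form a full subcategory $\mathsf H$ of the equivariant derived
category. It is monoidal under convolution, with unit $K_e$ (see \cite{Sp}). The
object $K_{w^{-1}}$ is left and right dual to $K_w$: for a simple reflection this is
Poincar\'e duality on $\BP^1$, and one passes to products and summands. Thus $\CR_w$
and $\CR_{w^{-1}}$ are biadjoint in every category on which $\mathsf H$ acts.

One such category is the category $\CS$ of semisimple complexes on $\BB$. Let $\CP$
be the category with the same objects, whose morphisms are $\Prim(N,M)$. Cohomology
gives a functor $\CS\to\CP$. For the projection $\pi:\BB\to\BF$ put
$\pi^\dagger:=\pi^*[\dim\BB-\dim\BF]$. This functor is fully faithful on perverse
sheaves and preserves irreducibility.

\begin{lemma}
Let $N,M$ be semisimple perverse sheaves on $\BF$.

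{\rm(a)} $\Prim(N,M[j])=0$ for $j<0$.

{\rm(b)} $\Prim(N,M)=\Prim(\pi^\dagger N,\pi^\dagger M)$. Two irreducible sheaves are
linked if and only if their pull-backs to $\BB$ are.

{\rm(c)} The action of $\mathsf H$ on $\CS$ extends to $\CP$.
\end{lemma}

\begin{proof}
(a) Let $\omega$ be an ample class and $f:H(N)\to H(M)$ a module map of degree $j<0$.
Take $h\in H^{-i}(N)$, $i\ge0$, with $\omega^{i+1}h=0$. Then $\omega^{i-j}f(h)=0$,
and $\omega^{i-j}$ is injective on $H^{j-i}(M)$. So $f(h)=0$. Such $h$ generate
$H(N)$.

(b) Up to a shift, $H(\pi^\dagger M)=H(\BB)\otimes_{H(\BF)}H(M)$. The $H(\BF)$-module
$H(\BB)$ has a basis formed by $1$ and elements of positive degree. So the first
claim follows from (a) by adjunction.

For the second, let $\pi':\BB\to\BF'$ be the projection. The functor
$\pi'_*\CR_w\pi^*$ has kernel $(\pi'\times\pi)_*K_w$, which is a sum of shifts of the
$K_Z$. Conversely, $(\pi'\times\pi)^*K_Z$ is a shift of some $K_w$. It remains to
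note that $\pi_*\pi^*M$ is a sum of shifts of $M$, and likewise for $\pi'$.

(c) For $K\in\mathsf H$ the complex $p_{2*}K$ is a sum of shifted constant sheaves.
By the projection formula, cup product is an isomorphism
$H(K)\otimes_{H(\BB)}H(A)\iso H(K*A)$ for $A\in\CS$. Let $K$ send a morphism $f$ of
$\CP$ to $1\otimes f$. This is natural in $K$. It respects the unit and associativity
constraints, since cup product is unital and associative.
\end{proof}

\subsection{Cells}
The split Grothendieck ring of $\mathsf H$ is the Hecke algebra over
$\mathbb Z[v^{\pm1}]$, where $v$ is the shift. The classes $b_w:=[K_w]$ form the
Kazhdan--Lusztig basis; write $b_xb_y=\sum h_{x,y,z}b_z$. The bar involution fixes
the $b_w$ and inverts $v$. At $v=-1$ the standard basis element $T_{w_0}$ acts on the
Grothendieck group of complexes on $\BB$ as $\pm\CR$.

The group $W$ is partitioned into two-sided cells. Each is stable under inversion,
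and Lusztig's $a$-function is constant on it. We order the cells linearly so that
this function does not decrease. Below, $\bc$ is a cell, $a$ is the value of the
function on it, and $\CD\subset\bc$ is its set of Duflo involutions.

\begin{theorem}[\cite{Lu1} Ch.~14, 15, 18; \cite{Ma}; \cite{Lu2} 2.3, 2.6, 2.9]\

{\rm(C1)} If $h_{x,y,z}\neq0$, the cell of $z$ is $\ge$ the cells of $x$ and $y$. For
$z\in\bc$, only powers $v^j$ with $|j|\le a$ appear in $h_{x,y,z}$.

{\rm(C2)} The coefficients of $v^a$ in $h_{x,y,z}$, for $x,y,z\in\bc$, are the
structure constants of a ring $J$ with basis $t_x$, $x\in\bc$. The $t_\delta$,
$\delta\in\CD$, are orthogonal idempotents with sum $1$. For $G=SL_n$, $J$ is a
matrix ring and the $t_x$ are its matrix units.

{\rm(C3)} For $z\in\bc$ and $j\le a$, the space $\Hom(K_e,K_z[j])$ vanishes unless
$j=a$ and $z\in\CD$. In that case it is a line $\Q\eta_z$.

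{\rm(C4)} There are an involution $x\mapsto x^*$ of $\bc$ and an element
$\tau=\pm v^iT_{w_0}$ such that $\tau b_x=b_{x^*}$ modulo higher cells for all
$x\in\bc$. The element $\sum_{\delta\in\CD}t_{\delta^*}$ of $J$ has square $1$. \qed
\end{theorem}

Here (C3) is a restatement of P1 and P5 of \cite{Lu1}, because the costalks of $K_z$
along the diagonal are given by the Kazhdan--Lusztig polynomial $P_{e,z}$.

Define the \emph{cell} of an irreducible perverse sheaf $M$ on $\BB$ as the largest
$\bc$ such that $M$ occurs in $\CR_xN$ for some $x\in\bc$ and $N\in\CS$. By (C1),
every sheaf occurring in $\CR_wM$ has cell $\ge$ the cells of $w$ and of $M$. So
linked sheaves have the same cell. For $A\in\CS$ let $A^i_\bc$ be the sum of the
irreducible summands of $\pH^iA$ of cell $\bc$. Let $\CP_\bc\subset\CP$ be the full
subcategory of those $M$ with $M=M^0_\bc$. For such $M$ and $x\in\bc$ put
$$t_xM:=(\CR_xM)^a_\bc .$$

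\begin{proposition}
{\rm(a)} Let $x\in\bc$ and let $N$ be irreducible. Then $(\CR_xN)^i_\bc=0$ for
$|i|>a$. The same holds for $|i|=a$ unless $N$ has cell $\bc$.

{\rm(b)} $\Prim(N,M)=0$ if $N,M$ are irreducible and have different cells.

{\rm(c)} The $t_x$ are endofunctors of $\CP_\bc$. They compose according to the
multiplication table of $J$, and $\bigoplus_{\delta\in\CD}t_\delta\simeq\mathrm{Id}$.
Moreover, $\Prim(t_xN,M)\simeq\Prim(N,t_{x^{-1}}M)$.

{\rm(d)} If $M,M'$ are linked and have cell $\bc$, then $M'$ occurs in some $t_xM$.
\end{proposition}

\begin{proof}
Let $\CS/\bc$ and $\CP/\bc$ be the quotients by the morphisms that factor through
complexes in which only sheaves of cells $>\bc$ occur. The action of $\mathsf H$
descends to both, hence so do the adjunctions.

(a) Choose $x\in\bc$, an irreducible $N$, and an irreducible
$L\subset(\CR_xN)^k_\bc$ so that $k$ is as large as possible; note that
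$k\le\dim\BB$. The projection $\CR_xN\to L[-k]$ is non-zero in $\CS/\bc$. Hence so is
the adjoint morphism $N\to\CR_{x^{-1}}L[-k]$. In $\CS/\bc$ its target is the sum of
the $(\CR_{x^{-1}}L)^i_\bc[-i-k]$ with $|i|\le k$. Perverse sheaves have no negative
Exts, so $N$ occurs in $(\CR_{x^{-1}}L)^{-k}_\bc\simeq(\CR_{x^{-1}}L)^k_\bc$.

Thus $N$ has cell $\bc$ and occurs in $\pH^{2k}\CR_{x^{-1}}\CR_xN$. Expand
$\CR_{x^{-1}}\CR_x$ by (C1). Only $z\in\bc$ can contribute, so $2k\le a+k$, that is,
$k\le a$. If degree $a$ is attained, it is the maximal one, and we have just seen
that $N$ then has cell $\bc$.

(b) For $M\in\CP_\bc$ the $\eta_\delta$ give a morphism of sheaves
$\eta:M\to\bigoplus_\delta t_\delta M$. We first show that it is injective. We may
assume $M$ irreducible, so it is a summand of $\CR_xA$ with $x\in\bc$. The inclusion
factors through the unit $M\to\CR_x\CR_{x^{-1}}M$, which is therefore split. The unit
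comes from a morphism $K_e\to K_x*K_{x^{-1}}$. So some component $K_e\to K_z[j]$ of
the latter induces a non-zero map $M\to\pH^j\CR_zM$. Then $z\in\bc$, and $j\le a$ by
(C1). By (C3), this component is a multiple of some $\eta_\delta$, as needed. In
particular, $M$ is a summand of both $\CR_\delta M[a]$ and $\CR_\delta M[-a]$.

Now use descending induction on the larger of the two cells. Let $M$ have cell $\bc$
and $N$ have cell $\le\bc$. Let $L$ be irreducible of cell $>\bc$. A composition
$N\to L[j]\to M$ or $M\to L[j]\to N$ in $\CP$ vanishes: for $j\neq0$ by part (a) of
the lemma in~2, and for $j=0$ by induction. So $\Prim(N,M)$ and $\Prim(M,N)$ can be
computed in $\CP/\bc$. There they are summands of
\begin{align*}
\Hom(N,\CR_\delta M[-a])&=\Hom(\CR_\delta N[a],M),\\
\Hom(\CR_\delta M[a],N)&=\Hom(M,\CR_\delta N[-a]).
\end{align*}
If $N$ has cell $<\bc$, then by (a) the object $\CR_\delta N$ of $\CP/\bc$ lies in
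perverse degrees $|i|<a$. So both spaces vanish, by the same lemma.

(c) Split every object into its shifted perverse cohomology sheaves. By the lemma
in~2, a morphism of $\CP$ becomes a triangular matrix. By (b), its diagonal entries
respect cells. Hence $A\mapsto A^i_\bc$ is a functor on $\CP$. It is independent of
the splittings and extends the evident functor on $\CS$. So $t_x$ is a functor too.

We compute $(\CR_x\CR_yM)^{2a}_\bc$ in two ways. By (a), the functor
$(\CR_x\,\cdot\,)^{2a}_\bc$ kills all summands of $\CR_yM$ other than $t_yM[-a]$.
This gives $t_xt_yM$, naturally in $M\in\CP_\bc$. Decomposing $K_x*K_y$ instead, and
using (a) and (C1), we get the sum of the $t_zM$ with the multiplicities of (C2).

In particular, $U:=\bigoplus t_\delta$ satisfies $U^2\simeq U$. Write
$UM=\eta(M)\oplus M_1$. Then $UM_1=0$, so $M_1=0$ by the injectivity of $\eta$. Thus
$\eta:\mathrm{Id}\iso U$. Finally, in $\CP/\bc$ we have
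$$\Hom(t_xN,M)=\Hom(\CR_xN[a],M)=\Hom(N,\CR_{x^{-1}}M[-a])
=\Hom(N,(\CR_{x^{-1}}M)^{-a}_\bc),$$
and the last sheaf is $t_{x^{-1}}M$ by hard Lefschetz.

(d) Let $M'$ occur in $\CR_wM$, and choose $\delta\in\CD$ with $t_\delta M\simeq M$.
An ample class $\omega$ on $\BB$ gives a morphism $\omega^a:M\to M[2a]$. By relative
hard Lefschetz, the component of $\CR_\delta(\omega^a)$ from
$(\CR_\delta M)^{-a}_\bc$ to $(\CR_\delta M)^a_\bc\simeq M$ is invertible. Hence
$\CR_w\CR_\delta(\omega^a)$ is non-zero on the $M'$-isotypic part of perverse
cohomology. Decomposing $K_w*K_\delta$, we find the same for $\CR_x(\omega^a)$ with
some $x\in\bc$. This map raises the perverse degree by $2a$. So by (a), $M'$ occurs
in $\pH^a\CR_xM$.
\end{proof}

The \emph{block} of $\delta\in\CD$ consists of those $M\in\CP_\bc$ with
$t_\delta M\simeq M$. By (b) and (c), every irreducible sheaf lies in exactly one
block, and $\Prim$ vanishes between different blocks.

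If a block contains an irreducible pull-back $M$ from $\BF=G/P$, then it consists of
such pull-backs. Indeed, let $s$ be a simple reflection in the Weyl group of $P$. Then
$\CR_sM=M[1]\oplus M[-1]$, so $M$ occurs in $\pH^{a+1}\CR_\delta\CR_sM$. If we had
$\delta s>\delta$, then $K_\delta*K_s$ would be a sum of unshifted $K_z$, contrary to
(a). As $\delta=\delta^{-1}$, we get $s\delta<\delta$ for all such $s$. So $K_\delta$
comes from $\BF\times\BB$, and every $t_\delta N$ comes from $\BF$. Thus we can speak
of blocks on $\BF$.

\subsection{Primitive cycles}
Here is the main result.

\begin{theorem}
{\rm(i)} Let $\BF$ be any flag variety and $M$ any irreducible perverse sheaf on it.
Among the irreducible sheaves linked to $M$, exactly one, $M^\vee$, has non-zero
coefficient in the class of $\CR(M)$ in the Grothendieck group; that coefficient is
$\pm1$. The assignment $M\mapsto M^\vee$ comes from an equivalence between the
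categories of semisimple perverse sheaves on $\BF$ and on $\BF^\vee$. For all such
sheaves $N,M$ on $\BF$ there are canonical isomorphisms, compatible with composition,
\begin{equation}\label{main}
\Prim(N,M)\iso\Prim(N^\vee,M^\vee).
\end{equation}

{\rm(ii)} Let $G=SL_n$, and let $M$, $M'$ be linked irreducible perverse sheaves on
any two flag varieties. Then there is an equivalence $N\mapsto N'$ from the block of
$M$ onto that of $M'$, which sends $M$ to $M'$, together with isomorphisms
$\Prim(N_1,N_2)\iso\Prim(N_1',N_2')$ compatible with composition.
\end{theorem}

In particular, the module $H(M)$ determines the module $H(M^\vee)$. Their
indecomposable summands correspond bijectively and have the same multiplicities.

\begin{proof}
(i) First let $\BF=\BB$. For $M\in\CP_\bc$ put
$$M^\vee:=\bigoplus_{\delta\in\CD}t_{\delta^*}M,$$
and extend this additively over the cells. By (C4) and the proposition in~3, the
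square of this functor is isomorphic to the identity, both on sheaves and on
$\CP_\bc$. So it is an equivalence on both. Together with part (b) of the proposition
this gives \eqref{main}. If $M$ is irreducible, then $M^\vee$ is irreducible and
linked to $M$.

Let us compare $M^\vee$ with $\CR(M)$. Take the free $\mathbb Z[v^{\pm1}]$-module on
the finitely many irreducible sheaves of cell $\bc$ that occur in the $\CR_wM$. The
Hecke algebra acts on it, higher cells being discarded. The matrices of the $b_w$ are
invariant under $v\mapsto v^{-1}$. So this substitution takes the matrix of $\tau$ to
that of $\bar\tau$. Let $\theta$ be the integer matrix of $N\mapsto N^\vee$, and put
$u:=v^{-a}\sum_\delta b_\delta$. The proposition, (C4), and the bar conjugate of (C4)
give matrix identities
$$u=1+O(v^{-1}),\qquad
\tau u=\bar\tau u=v^{-a}\sum_\delta b_{\delta^*}=\theta+O(v^{-1}).$$
As $u$ is invertible over $\mathbb Z[[v^{-1}]]$, we get
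$\tau=\bar\tau=\theta+O(v^{-1})$. This forces $\tau=\theta$. At $v=-1$ we obtain
$[\CR(M)]=\pm[M^\vee]$ modulo sheaves of higher cells, and those are not linked to
$M$.

Now let $\BF$ be arbitrary. The open orbit of $\BB\times\BB$ is a bundle of affine
spaces over the preimage in $\BB\times\BF$ of the open orbit of $\BF^\vee\times\BF$.
So $\CR(\pi^\dagger M)$ is, up to a shift, the pull-back of $\CR(M)$. By what was just
proved, $(\pi^\dagger M)^\vee$ is then a pull-back from $\BF^\vee$. The same holds
with $\BF$ and $\BF^\vee$ interchanged. We conclude by part (b) of the lemma in~2.

(ii) By the same lemma and the end of~3, we can work on $\BB$. By part (d) of the
proposition, $M'$ occurs in some $t_xM$. Since $t_x$ is a matrix unit, there is $y$
with $t_yt_x=t_\delta$ and $t_xt_y=t_{\delta'}$, where $\delta,\delta'\in\CD$. By
part (c), $t_x$ kills all blocks except that of $\delta$. It maps that block
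equivalently onto the block of $\delta'$, both as a category of sheaves and as a
subcategory of $\CP$. In particular $t_xM$ is irreducible, so $t_xM\simeq M'$.
\end{proof}

Let us make this explicit for $\BF=\BP$. Let $\Gr_r$, $1\le r\le n-1$, be the
Grassmannian of subspaces $\Lambda\subset\BP$ of codimension $r$, and
$T\subset\Gr_r\times\BP$ the incidence variety. For a semisimple perverse sheaf $M$ on
$\BP$ without constant summands, let $M_r$ be the non-constant part of
$\pH^0\CR_TM$ (cf.\ \cite{B}~\S5). For $0\le k\le n-2$ let $\Sigma_k\subset\Gr_r$ be
the Schubert variety of those $\Lambda$ that meet $\BP^k$ in a larger subspace than
the generic $\Lambda$ does.

\begin{corollary}
One has $H^{-k}(\BP,M)^{\prim}\iso\Prim(\IC(\Sigma_k),M_r)$, and an isomorphism of
$H(\Gr_r)$-modules
\begin{equation}\label{gr}
\bigoplus_{k=0}^{n-2}H^{-k}(\BP,M)^{\prim}\otimes H(\IC(\Sigma_k))\iso H(M_r),
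\end{equation}
where the first factors are placed in degree $0$.
\end{corollary}

For $r=1$ we have $M_1\simeq M^\vee$, and $\Sigma_k$ is a linear space of dimension
$n-2-k$. So by \eqref{lin} the first assertion is Beilinson's \eqref{bei}.

\begin{proof}
The last cell of $S_n$ is $\{w_0\}$, and its only irreducible sheaf is the constant
one. The preceding cell $\bc$ contains the longest element $\delta$ of $S_{n-1}$.
This is a Duflo involution, and $a$ is the dimension of a fibre $\Phi$ of
$\BB\to\BP$. Let $x\neq w_0$ index the dense orbit in the preimage of $T$. With
$E:=H^\cdot(\Phi,\Q)[a]$, base change gives
$$\CR_\delta\pi^\dagger M=\pi^\dagger M\otimes E,\qquad K_x*K_\delta=K_x\otimes E,
\qquad\CR_x\pi^\dagger M=\pi^\dagger\CR_TM\otimes E.$$
So $\pi^\dagger M$ lies in the block of $\delta$, $x\in\bc$, and $t_xt_\delta=t_x$.
By part (a) of the proposition, $\CR_TM$ is the sum of $M_r$ and a constant complex,
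and $t_x\pi^\dagger M=\pi^\dagger M_r$. As in (ii), $M\mapsto M_r$ preserves
irreducibility and $\Prim(N,M)\iso\Prim(N_r,M_r)$. By construction, this map sends $f$
to the $(N_r,M_r)$-entry of $1\otimes f$, where
$H(\CR_TM)=H(K_T)\otimes_{H(\BP)}H(M)$.

Take $N=\Q_{\BP^k}[k]$. The stalks of $\CR_TN$ are, up to a shift,
$H^\cdot(\Lambda\cap\BP^k)$. So $N_r$ has support $\Sigma_k$. It is irreducible and
constructible along Schubert cells, hence equals $\IC(\Sigma_k)$. Now \eqref{lin}
gives the first assertion. The Lefschetz decomposition is an invertible element of
$\Prim(\bigoplus_kH^{-k}(\BP,M)^{\prim}\otimes\Q_{\BP^k}[k],\,M)$; the term $k=n-1$
is absent by part (b) of the proposition. Its transform is \eqref{gr}.
\end{proof}

\begin{remarks}
(1) Primitivity with respect to a single ample class would not do. The transform of a
point of $\BP$ is the Grassmannian $\Sigma_0$. Its primitive cohomology in the usual
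sense has dimension $>1$ when $2\le r\le n-3$.

(2) Assertion (ii) is false for $Sp_4$. Let $C\subset\BP^3$ be a non-isotropic line.
The isotropic lines meeting $C$ form a quadric surface $C\times C^\perp$ in the
Lagrangian Grassmannian. Their universal family is the blow-up of $\BP^3$ along
$C\cup C^\perp$. So $M=\Q_C[1]$ and $M'=\Q_{C\times C^\perp}[2]$ are linked. But
$\Prim(M,M)=\Q$ and $\Prim(M',M')=\Q^2$. For general $G$, parts (c) and (d) of the
proposition take the place of (ii).
\end{remarks}

\subsection{A description of $N_r$}
Let $X$ be an irreducible projective variety, embedded as a proper subvariety of
$\BP$ by the complete linear system of a very ample $\CL$. Let $F$ be an irreducible
perverse sheaf with support $X$, and $M$ its direct image on $\BP$. For $r\le k$ we
have $N_rH^{-k}(X,F)=0$ by weak Lefschetz. So let $0\le k<r\le\dim X$. The image of
$\gamma\otimes1$ under \eqref{gr} defines an injection
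$$\alpha_r:H^{-k}(X,F)^{\prim}\hookrightarrow H^{-\dim\Sigma_k}(\Gr_r,M_r).$$
Let $K_{\CL,r}$ be the space of those $\gamma$ for which $\alpha_r(\gamma)$ has zero
stalk at every $\Lambda$ that meets $X$ in codimension $r$.

\begin{proposition}
For $m\gg0$ one has $N_rH^{-k}(X,F)^{\prim}=K_{\CL^{\otimes m},r}$.
\end{proposition}

The case $k=0$, $r=1$ is \cite{Be}~\S5. For a treatment of the generalized Hodge
conjecture by singularities of normal functions, see \cite{KP}.

\begin{proof}
As $k<r$, the complex $\CR_T(\Q_{\BP^k}[k])$ has no constant summands. So
$\alpha_r(\gamma)$ is the $M_r$-component of $p_2^*\gamma\in H(\CR_TM)$. The stalk of
$p_2^*\gamma$ at $\Lambda$ is $\gamma|_{X\cap\Lambda}$. It vanishes for general
$\Lambda$: the Gysin map is then injective in this degree by weak Lefschetz, and it
sends this class to $\ell^r\gamma=0$. Hence the component of $p_2^*\gamma$ in the
constant summand has zero stalks everywhere. Therefore $K_{\CL,r}$ consists of the
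primitive classes that vanish on all linear sections of $X$ of codimension $r$.

By finite dimensionality, $N_rH^{-k}(X,F)$ is the kernel of restriction to a single
closed subset of codimension $\ge r$. For $m\gg0$ this subset lies in a proper
intersection of $r$ members of $|\CL^{\otimes m}|$.
\end{proof}

\subsection{The simplest singularities}
Beilinson asks in \cite{Be}~\S1 how mild the singularities of $Y$ with
$\gamma|_Y\neq0$ can be, given the coniveau of $\gamma$. Thomas \cite{T} showed that
nodes suffice for algebraic $\gamma$. We measure the singularities of a hypersurface
by its \emph{minimal exponent} $\tilde\alpha(Y)$, the negative of the largest root of
the reduced Bernstein--Sato polynomial. Larger values mean milder singularities, and
$\tilde\alpha\ge1$ means log canonical.

The minimal exponent does not decrease on restriction to a general member of a base
point free linear system (\cite{MP1}~\S7). For an isolated singularity in $m$
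variables it is the smallest spectral number. That number is simple and the spectrum
is symmetric about $m/2$, so $\tilde\alpha\le m/2$, with equality only for a node.
Thus $\tilde\alpha(Y)\ge r$ implies that $\operatorname{Sing}Y$ has codimension
$\ge2r$ in the ambient variety. Along a component of codimension $2r$, the generic
transversal slice is then a node.

\begin{theorem}
Let $X$ be smooth projective of dimension $d$, let $\CL$ be ample, let
$\gamma\in H^d(X,\Q)$ be primitive, and let $r\ge1$.

{\rm(i)} Suppose $\gamma\notin N_r$; this holds if $0\ne\gamma\in N^r$. Then for
$m\gg0$ there is $Y\in|\CL^{\otimes m}|$ with $\gamma|_Y\neq0$ whose minimal exponent
is $\ge r$ outside a closed subset of codimension $\ge3r+4$ in $X$. In particular,
$\dim\operatorname{Sing}Y\le d-2r$. If $d\le3r+3$, then $\tilde\alpha(Y)\ge r$.

{\rm(ii)} Suppose $\gamma$ is orthogonal to every Hodge substructure of $H^d(X,\Q)$
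that has only types $(p,q)$ with $p,q>r$. Then $\tilde\alpha(Y)\le r$ for every
$Y\in|\CL^{\otimes m}|$ with $\gamma|_Y\neq0$.
\end{theorem}

So if both hypotheses hold and $d\le 3r+3$, the largest possible minimal exponent is
exactly the coniveau $r$. Thomas' theorem is the case $d=2r$ of (i). The first step
below is a variant of Kleiman's smoothing of cycles \cite{K}. Part (ii) is an
application of the Hodge symmetry for higher rational singularities \cite{FL},
\cite{MP2}.

\begin{proof}
(i) The intersection form is non-degenerate on the Hodge substructure
$N^r\cap H^d(X)^{\prim}$. So a non-zero primitive class in $N^r$ is not in $N_r$.

Let $\gamma\notin N_r$. By \cite{De}~8.2.7, there is a morphism $f:Z\to X$ with
$f^*\gamma\ne0$, where $Z$ is smooth, connected and projective of dimension $\le d-r$.
Multiplying by a projective space, we make $\dim Z=d-r$. Choose $\beta$ with
$\int_Zf^*\gamma\cdot\beta\neq0$. Let $\Gamma\subset X\times Z$ be the graph, and
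$h=c_1(\CL)+h_Z$ an ample class on $X\times Z$. Then $\gamma h^d=\gamma h_Z^d=0$.

Resolve $\CO_\Gamma$ by sums of powers of $\CO(h)$. A high syzygy is locally free.
Adding a trivial summand and twisting, we get an ample vector bundle $E\ne0$. In
degrees $\le d$ its Chern character is $\pm[\Gamma]$ plus a polynomial in $h$. So its
Segre class $s_d(E)$ is $\pm(d-1)!\,[\Gamma]$ plus a multiple of $h^d$. Put
$\CX:=\BP(E)$. It is smooth over $X$, of some relative dimension $e\ge1$, and
$$\int_\CX c_1(\CO(1))^{e+r}\gamma\beta=\pm\int_{X\times Z}s_d(E)\gamma\beta\neq0.$$
Let $A$ be the sixth power of a very ample power of $\CO(1)$. Its sections separate
all subschemes of length $\le7$. Put $V:=H^0(\CX,A)^{e+r}$. For general
$\sigma\in V$, the class $\gamma$ is non-zero on the zero locus of $\sigma$. Hence it
is non-zero on the image $W_\sigma\subset X$ of that locus, which has dimension
$\le d-r$.

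\begin{lemma}
For general $\sigma$, the ideal of $W_\sigma$ has log canonical threshold $\ge r$ on
an open set $U\subset X$ whose complement has codimension $\ge3r+4$.
\end{lemma}

Granting the lemma, let $f_1,\dots,f_N$ be non-zero global sections that generate
$I_{W_\sigma}\otimes\CL^{\otimes m}$. By \cite{Mu}~Cor.~1.2, the minimal exponent of
$\sum y_if_i$ on $U\times\mathbb A^N$ equals the log canonical threshold of
$(f_1,\dots,f_N)$ on $U$, so it is $\ge r$. Give the $y_i$ general values. We get a
hypersurface $Y\supset W_\sigma$ with $\tilde\alpha\ge r$ on $U$, and $\gamma|_Y\ne0$.

\smallskip
\noindent\emph{Proof of Lemma.} Let $\nu:\mathcal Z\to X\times V$ be the universal
zero scheme. Let $\Omega\subset X\times V$ be the open set over which the fibres of
$\nu$ have length $\le6$ and embedding dimension $\le1$. Fix $x\in X$ and put
$B:=\CX_x$. If $(x,\sigma)\notin\Omega$, there are two possibilities.
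\begin{itemize}
\item The differential of $\sigma|_B$ at some zero has kernel of dimension $\ge2$.
This has codimension at least $(e+r)+2(r+2)-e=3r+4$ in $V$.
\item $\sigma|_B$ vanishes on a curvilinear subscheme of length $7$. This has
codimension at least $7(e+r)-7e\ge3r+4$.
\end{itemize}
So for general $\sigma$, the complement of $U:=\{x:(x,\sigma)\in\Omega\}$ has
codimension $\ge 3r+4$.

Let $I$ be the zeroth Fitting ideal of $\nu_*\CO_{\mathcal Z}$ on $\Omega$; its
formation commutes with base change. It suffices to show that $\lct(I)\ge r$. Indeed,
the same bound then holds on $U\times\{\sigma\}$ for general $\sigma$, where $I$ is
contained in the ideal of $W_\sigma$. Thresholds do not increase on restriction to a
smooth subvariety, so we may restrict $I$ to $\Omega\cap(\{x\}\times V)$. There it is
non-zero. By \cite{ELM}, its threshold is the minimum over $m\ge1$ of
$\operatorname{codim}(C_m)/m$, where $C_m$ is the set of arcs along which $I$ has
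order exactly $m$.

An arc in $C_m$ is an element of $V[[\epsilon]]$ whose zero scheme
$S\subset B\times\operatorname{Spec}\mathbb C[[\epsilon]]$ has length $m$. The fibre
of $S$ at $\epsilon=0$ is curvilinear, so $S$ has embedding dimension $\le2$. Consider
a local component of $S$ of length $m'$. Two of the $e+1$ local coordinates generate
its algebra. So it is determined by the following data:
\begin{itemize}
\item its support in $B$, which gives $e$ parameters;
\item a subscheme of length $m'$ at the origin of the plane, which gives $m'-1$
parameters by \cite{Bri};
\item $e-1$ elements of its maximal ideal, which give $(e-1)(m'-1)$ parameters.
\end{itemize}
The total is $em'$, so the possible $S$ form a family of dimension $\le em$. Sections
of $A$ separate the fibre of $S$ at $\epsilon=0$. So by Nakayama's lemma
$H^0(\CX,A)[[\epsilon]]\to H^0(S,A)$ is onto, and vanishing on a given $S$ imposes
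$(e+r)m$ independent conditions on an arc. Thus $\operatorname{codim}C_m\ge rm$. The
lemma is proved.

\smallskip
(ii) We may assume $d\ge2$. Suppose $\tilde\alpha(Y)>r$. Then $Y$ is normal and
irreducible. By \cite{MP2} Theorem~E and Corollary~C, its Du Bois complexes satisfy
$\underline\Omega^p_Y\simeq R\mathcal Hom(\underline\Omega_Y^{d-1-p},\omega_Y)$ for
$p<r$. For these $p$, Serre duality and weak Lefschetz give
$$\dim\operatorname{gr}_F^{d-1-p}H^d(Y)=\dim\operatorname{gr}^p_FH^{d-2}(X)
=\dim\operatorname{gr}_F^{d-1-p}\bigl(\ell H^{d-2}(X)\bigr),$$
where $\ell=c_1(\CL)$. Let $Q\subset H^d(Y)$ be the image of $H^d(X)^{\prim}$. The
composition $H^d(X)\to H^d(Y)\to H^{d+2}(X)$ is multiplication by $m\ell$. So by hard
Lefschetz, $\ell H^{d-2}(X)\oplus Q$ embeds in $H^d(Y)$. Hence
$\operatorname{gr}^j_FQ=0$ for $d-r\le j<d$. The same holds for $j=d$, since
$\dim Y<d$. So $Q$ has only types $(p,q)$ with $p,q>r$.

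The orthogonal complement of the kernel of $H^d(X)^{\prim}\to Q$ is a Hodge
substructure isomorphic to $Q$. By hypothesis $\gamma$ is orthogonal to it, so
$\gamma|_Y=0$.
\end{proof}

\begin{question}
Can the exceptional subset in (i) be removed when $d>3r+3$? We do not know. For $r=1$
our construction resembles a generic projection. Doherty \cite{Do} showed that generic
projection hypersurfaces are semi log canonical in dimension $\le5$, but need not be
so in high dimension. So a different construction is likely to be needed.
\end{question}

\begin{thebibliography}{MMMTZ}
\bibitem[AHL]{AHL} O.~Amini, J.~Huh, M.~Larson, \emph{A decomposition theorem for
Lefschetz modules}, preprint (2025).
\bibitem[Be]{Be} A.~Beilinson, \emph{A remark on primitive cycles and Fourier-Radon
transform}, arXiv:1011.2446.
\bibitem[BFO]{BFO} R.~Bezrukavnikov, M.~Finkelberg, V.~Ostrik, \emph{Character
D-modules via Drinfeld center of Harish-Chandra bimodules}, Invent. Math. 188 (2012).
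\bibitem[Bri]{Bri} J.~Brian\c con, \emph{Description de
$\mathrm{Hilb}^n\,\mathbb C\{x,y\}$}, Invent. Math. 41 (1977).
\bibitem[BFNP]{BFNP} P.~Brosnan, H.~Fang, Z.~Nie, G.~Pearlstein, \emph{Singularities
of admissible normal functions}, Invent. Math. 177 (2009).
\bibitem[B]{B} J.-L.~Brylinski, \emph{Transformations canoniques, dualit\'e
projective, th\'eorie de Lefschetz, transformations de Fourier et sommes
trigonom\'etriques}, Ast\'erisque 140--141 (1986).
\bibitem[De]{De} P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44
(1974).
\bibitem[Do]{Do} D.~Doherty, \emph{Singularities of generic projection
hypersurfaces}, Proc. Amer. Math. Soc. 136 (2008).
\bibitem[ELM]{ELM} L.~Ein, R.~Lazarsfeld, M.~Musta\c t\u a, \emph{Contact loci in arc
spaces}, Compos. Math. 140 (2004).
\bibitem[FL]{FL} R.~Friedman, R.~Laza, \emph{Higher Du Bois and higher rational
singularities}, Duke Math. J. 173 (2024).
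\bibitem[GG]{GG} M.~Green, P.~Griffiths, \emph{Algebraic cycles and singularities of
normal functions}, in: Algebraic cycles and motives, Cambridge Univ. Press, 2007.
\bibitem[KP]{KP} M.~Kerr, G.~Pearlstein, \emph{Normal functions and the GHC}, RIMS
K\^oky\^uroku 1745 (2011).
\bibitem[K]{K} S.~Kleiman, \emph{Geometry on Grassmannians and applications to
splitting bundles and smoothing cycles}, Publ. Math. IH\'ES 36 (1969).
\bibitem[Lo]{Lo} I.~Losev, \emph{Cacti and cells}, J. Eur. Math. Soc. 21 (2019).
\bibitem[Lu1]{Lu1} G.~Lusztig, \emph{Hecke algebras with unequal parameters},
arXiv:math/0208154.
\bibitem[Lu2]{Lu2} G.~Lusztig, \emph{Action of longest element on a Hecke algebra
cell module}, arXiv:1406.0452.
\bibitem[Lu3]{Lu3} G.~Lusztig, \emph{Cells in affine Weyl groups and tensor
categories}, Adv. Math. 129 (1997).
\bibitem[MMMTZ]{MMMTZ} M.~Mackaay, V.~Mazorchuk, V.~Miemietz, D.~Tubbenhauer,
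X.~Zhang, \emph{Simple transitive 2-representations of Soergel bimodules for finite
Coxeter types}, Proc. London Math. Soc. 126 (2023).
\bibitem[Ma]{Ma} A.~Mathas, \emph{On the left cell representations of Iwahori--Hecke
algebras of finite Coxeter groups}, J. London Math. Soc. 54 (1996).
\bibitem[M]{M} T.~Mochizuki, \emph{Asymptotic behaviour of tame harmonic bundles and
an application to pure twistor D-modules}, Mem. Amer. Math. Soc. 185 (2007).
\bibitem[Mu]{Mu} M.~Musta\c t\u a, \emph{Bernstein-Sato polynomials for general
ideals vs.\ principal ideals}, arXiv:1906.03086.
\bibitem[MP1]{MP1} M.~Musta\c t\u a, M.~Popa, \emph{Hodge filtration, minimal
exponent, and local vanishing}, Invent. Math. 220 (2020).
\bibitem[MP2]{MP2} M.~Musta\c t\u a, M.~Popa, \emph{On $k$-rational and $k$-Du Bois
local complete intersections}, arXiv:2207.08743.
\bibitem[S]{S} W.~Soergel, \emph{Kategorie $\CO$, perverse Garben und Moduln \"uber
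den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. 3 (1990).
\bibitem[Sp]{Sp} T.~A.~Springer, \emph{Quelques applications de la cohomologie
d'intersection}, S\'em. Bourbaki 589 (1982).
\bibitem[T]{T} R.~P.~Thomas, \emph{Nodes and the Hodge conjecture}, J. Algebraic
Geom. 14 (2005).
\end{thebibliography}

\end{document}
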